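\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\W}{\mathcal W}
\newcommand{\hw}{\widehat w}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\Mg}{M_g^{\mathrm{tr}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Sharp semicontinuity of the Brill-Noether rank]{Sharp semicontinuity of the Brill-Noether rank of a tropical curve, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
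Len proved that the Brill-Noether rank is upper semicontinuous on the moduli space of tropical curves. We replace his bound along a converging sequence by the optimal one: the Brill-Noether rank of the limit with its vanishing cycles restored as loops. This gives the smallest upper semicontinuous extension of the Brill-Noether rank of metric graphs, and we show that it still satisfies the specialization lemma. The new bounds can be less than half of the old ones. We also prove a converse, which determines exactly the functions that occur as the Brill-Noether rank in an affine family of tropical curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma=(G,w,\ell)$ be a tropical curve, that is, a metric graph with non-negative integer weights at its vertices, and let $r,d\geq0$. The Brill-Noether rank $w^r_d(\Gamma)$ counts how many points, beyond the first $r$, can be prescribed in an effective divisor of degree $d$ and rank at least $r$. Len \cite[Theorem 5.4]{Len} proved that it is upper semicontinuous on the moduli space $\Mg$. Our main result is the optimal form of this theorem.

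Write $\W=\sum w(v)\,v$. For a divisor $0\leq U\leq\W$, let $\Gamma[U]$ be obtained by lowering the weight of each vertex $v$ by $U(v)$ and attaching $U(v)$ loops there. We will see that $w^r_d(\Gamma[U])$ does not depend on the lengths of these loops. Put $\hw^r_d(\Gamma)=w^r_d(\Gamma[\W])$.

\begin{theorem*}[\ref{main}, \ref{smallest}]
Let $\Gamma_i$ be tropical curves of a fixed combinatorial type whose edge lengths converge, let $\Gamma$ be the limit curve, and let $U(v)$ be the first Betti number of the subgraph contracted to $v$. Then
\[
\limsup_{i\to\infty}w^r_d(\Gamma_i)\leq w^r_d(\Gamma[U])\leq w^r_d(\Gamma).
\]
For every $\Gamma$ and $U$, the first bound is attained. Moreover, $\hw^r_d$ is the smallest upper semicontinuous function on $\Mg$ that agrees with $w^r_d$ on curves without weights.
\end{theorem*}

The inequality between the outer terms is Len's theorem. His specialization lemma \cite[Theorem 5.7]{Len} improves in the same way.

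\begin{theorem*}[\ref{specialization}]
If a smooth projective curve $X$ over a non-Archimedean field has a semistable model with weighted dual graph $\Gamma$, then $\dim W^r_d(X)\leq\hw^r_d(\Gamma)$.
\end{theorem*}

The loci where $w^r_d$ or $\hw^r_d$ is at least a given number are closed, and they are also rational polyhedral. If the genus and degree are allowed to grow, there is no other restriction on how these ranks vary.

\begin{theorem*}[\ref{converse}]
Fix $r\geq1$ and a rational polytope $P$. A function $\varphi:P\to\Z_{\geq-1}$ equals $w^r_d$, for some $d$, on a family of tropical curves with rational affine edge lengths if and only if $\varphi$ is bounded and each set $\{\varphi\geq k\}$ is a finite union of rational polytopes. The same holds for $\hw^r_d$.
\end{theorem*}

The Brill-Noether rank is due to Lim, Payne and Potashnik \cite{LPP}, who proved specialization for metric graphs, and semicontinuity along degenerations in which no cycle collapses. Len extended both results to weighted curves, using the rank of Amini and Caporaso \cite{AC}; see \cite[Section 7]{BJ} for a survey. Amini and Baker \cite[Remark 4.17]{AB} bound $\dim W^r_d(X)$ by an invariant of a metrized complex, which depends on the components of the special fiber and not only on $\Gamma$. Inequalities for the effect of attaching one loop appear in \cite[Theorem 5.4]{KKW}.

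The difference between $w^r_d$ and $\hw^r_d$ is that the latter also prescribes points on the loops that represent the weights. For a single vertex of weight $g$ and $0<2r\leq d\leq g$, the former is $d-r$, while the latter is Martens' bound $d-2r$. In general
\[
\hw^r_d\leq w^r_d\leq2\hw^r_d+r+1,
\]
and for each $r\geq1$ the second inequality is an equality for curves with arbitrarily large $\hw^r_d$ (Proposition \ref{gap}). Our claims of optimality concern semicontinuity. The specialization bound need not be attained by a lift of $\Gamma$, even when there are no weights \cite{Coppens}.

The obstacle to the sharp bound is that the Jacobian of a shrinking subcurve disappears in the limit, and with it part of the divisor class. We retain one integer for each such subcurve: the rank over $\Q$ of the corresponding Abel-Jacobi coordinates, taken modulo the edge lengths. Every effective representative of the class has at least this many points on the subcurve. This is a quantitative version of the genericity argument in \cite[Lemma 4.8]{Len}. For algebraic curves a transcendence degree plays the same role.

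Section \ref{prelim} expresses $w^r_d(\Gamma[U])$ through divisors on the graph underlying $\Gamma$. Section \ref{families} treats linear equivalence as edge lengths vary, and Section \ref{collapse} constructs the integers just described. The first two theorems are proved in Section \ref{usc} and the third in Section \ref{sec:converse}.

\section{Preliminaries}\label{prelim}

We fix notation and derive the criterion on which the semicontinuity and specialization theorems rest. For background see \cite{AC,GK,Luo}.

\subsection{Tropical curves and their divisors}

Metric graphs are compact and connected. For a rational function $f$ on a metric graph, that is, a continuous piecewise linear function with integer slopes, the coefficient of $\dv f$ at a point is the sum of the outgoing slopes. We write $D\succeq F$ when $D-F$ is linearly equivalent to an effective divisor. Thus $D$ has rank at least $r$ when $D\succeq F$ for all effective $F$ of degree $r$. By Riemann-Roch \cite{GK}, the rank of $D$ on a graph of genus $g$ is at least $\deg D-g$. We write $A\wedge B$ for the coefficientwise minimum of two divisors, and $A^+$ for the positive part of a divisor or number.

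For a tropical curve $\Gamma=(G,w,\ell)$, let $\Gamma^0$ be the metric graph $(G,\ell)$, and let $\hG=\Gamma[\W]$, whose underlying graph we call $G^w$. The curve is \emph{pure} if $w=0$. Following \cite{AC}, a divisor on $\Gamma$ is a divisor on $\Gamma^0$, and its rank is computed on $\hG$.

\begin{definition}[\cite{LPP,Len}]
For $\rho\geq0$, we have $w^r_d(\Gamma)\geq\rho$ if and only if each effective divisor $E$ of degree $r+\rho$ on $\Gamma^0$ satisfies $D\succeq E$ for some divisor $D$ on $\Gamma$ of degree $d$ and rank at least $r$. If $\Gamma$ has no divisor of degree $d$ and rank at least $r$, then $w^r_d(\Gamma)=-1$.
\end{definition}

The following slope bound is standard; compare \cite[Lemma 4.2]{Len}.

\begin{lemma}\label{slopes}
Suppose that $D$ and $D+\dv f$ are effective, and that $c$ is not a value of $f$ at a vertex or at a point where $f$ bends. Then the absolute values of the slopes of $f$ at the points of $f^{-1}(c)$ sum to at most the degree of $D$ on $\{f>c\}$. In particular, no slope exceeds $\deg D$ in absolute value.
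\end{lemma}

\begin{proof}
The divisor of $\max(f,c)$ has degree zero. It vanishes on $\{f<c\}$, is at least $-D$ on $\{f>c\}$, and its coefficients on $f^{-1}(c)$ are the absolute values in question.
\end{proof}

\subsection{Gluing at a point}

For a divisor $Z$ on a metric graph $A$ with base point $o$, put
\[
n_A(Z)=\min\{n\in\Z: no\succeq Z\}.
\]
This function is monotone and subadditive, and $\deg Z\leq n_A(Z)\leq\deg Z+g(A)$.

\begin{lemma}\label{wedge}
Let $\Delta$ be a metric graph, possibly a point, and form $\Delta'$ by gluing pointed metric graphs $(A_\alpha,o_\alpha)$ to $\Delta$ at their base points. For divisors $Z$ on $\Delta$ and $Z_\alpha$ on $A_\alpha$,
\[
Z\succeq\sum Z_\alpha\ \text{ on }\Delta'\iff Z\succeq\sum n_{A_\alpha}(Z_\alpha)\,o_\alpha\ \text{ on }\Delta.
\]
\end{lemma}

\begin{proof}
A rational function on one piece extends to a function that is constant on each other piece. Hence the principal divisors on $\Delta'$ are the sums of principal divisors on the pieces, and the right side implies the left. For the converse, change $Z$ and the $Z_\alpha$ within their classes so that $Z\geq\sum Z_\alpha$, and let $c_\alpha=Z_\alpha(o_\alpha)$. Then $c_\alpha o_\alpha\geq Z_\alpha$, so $c_\alpha\geq n_{A_\alpha}(Z_\alpha)$, and $Z\geq\sum c_\alpha o_\alpha$.
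\end{proof}

\subsection{Trading weights for loops}

Consider a metric graph obtained by attaching loops, of any lengths, to $\Gamma^0$. Identify each loop $\lambda$ with $\R/\Z$ by rescaling, with its base $v_\lambda$ at $0$. For a divisor $Z$, let $\theta_\lambda(Z)\in\R/\Z$ be the sum of the points of $Z$ on $\lambda$, with multiplicities. Let $\overline Z$ be the image of $Z$ under the contraction to $\Gamma^0$, and put
\[
\nu(Z)=\sum_{\theta_\lambda(Z)\neq0}v_\lambda.
\]
Then $\nu(Z\pm Z')\leq\nu(Z)+\nu(Z')$, and $\nu(Z)\leq\overline Z$ for effective $Z$. A divisor of degree zero on $\lambda$ has $n_\lambda=0$ if its sum is zero, and $n_\lambda=1$ otherwise. So Lemma \ref{wedge} gives
\begin{equation}\label{loops}
Z\succeq0\iff\overline Z\succeq\nu(Z)\ \text{ on }\Gamma^0.
\end{equation}

The next criterion extends the description of the weighted rank in \cite[Proposition 2.7]{Len}, which is condition (b) with $J=0$.

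\begin{proposition}\label{criterion}
Let $0\leq U\leq\W$ and $\rho\geq0$. Then $w^r_d(\Gamma[U])\geq\rho$ if and only if, for every effective $E$ of degree $r+\rho$ on $\Gamma^0$, there are a divisor $D$ of degree $d$ on $\Gamma^0$ and a divisor $0\leq J\leq\W$ such that
\begin{enumerate}
\item[(a)] $D\succeq E+\big((E\wedge U)-J\big)^+$;
\item[(b)] $D\succeq F+\big((F+J)\wedge\W\big)$ for every effective $F$ of degree $r$ on $\Gamma^0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Ranks on $\Gamma[U]$ are computed on $\hG$. We first claim that a divisor $D'$ on $\hG$ has rank at least $r$ exactly when $D=\overline{D'}$ and $J=\nu(D')$ satisfy (b). If $F'$ is effective and $\overline{F'}=F$, then $\nu(D'-F')\leq(F+J)\wedge\W$. For a given $F$, we get equality by moving as many points of $F$ as possible from each vertex into the interiors of distinct loops at that vertex with $\theta_\lambda(D')=0$. The claim now follows from \eqref{loops}.

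Suppose that $w^r_d(\Gamma[U])\geq\rho$. Given $E$, move its points into distinct loops to get an effective $E'$ on $\Gamma[U]$ with $\overline{E'}=E$ and $\nu(E')=E\wedge U$. Choose $D'\succeq E'$ of degree $d$ and rank at least $r$. Then $D=\overline{D'}$ and $J=\nu(D')$ satisfy (b). Since $\nu(D'-E')\geq(\nu(E')-J)^+$, they satisfy (a) by \eqref{loops}.

Conversely, let $E'$ be effective of degree $r+\rho$ on $\Gamma[U]$, and take $D$ and $J$ for $E=\overline{E'}$. Note that $\nu(E')\leq E\wedge U$. At each $v$ select $\min\{J(v),\nu(E')(v)\}$ loops with $\theta_\lambda(E')\neq0$, and let $x_\lambda$ be the point $\theta_\lambda(E')$ of each selected loop. Put $D'=D+\sum(x_\lambda-v_\lambda)$, a divisor on $\Gamma[U]$. It has rank at least $r$ because $\nu(D')\leq J$. Finally $\nu(D'-E')=(\nu(E')-J)^+$, so (a) and \eqref{loops} give $D'\succeq E'$.
\end{proof}

\begin{corollary}\label{compare}
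The number $w^r_d(\Gamma[U])$ is independent of the lengths of the attached loops and is non-increasing in $U$. Moreover,
\[
\hw^r_d(\Gamma)\leq w^r_d(\Gamma)\leq2\hw^r_d(\Gamma)+r+1.
\]
\end{corollary}

\begin{proof}
The criterion does not involve the lengths, and (a) becomes stronger as $U$ grows. Only the last inequality remains, and it is trivial if $w^r_d(\Gamma)<r$. Otherwise let $\rho=\lfloor(w^r_d(\Gamma)-r)/2\rfloor$. If $E$ is effective of degree $r+\rho$, then $\deg 2E\leq r+w^r_d(\Gamma)$, so $D\succeq2E$ for some $D$ of degree $d$ and rank at least $r$. Then $D$ and $J=0$ satisfy (a) and (b) for $U=\W$. Hence $\hw^r_d(\Gamma)\geq\rho$.
\end{proof}

\begin{example}
Let $\Gamma$ be a single vertex $v$ of weight $g$, and let $0<2r\leq d\leq g$. Write $E=kv$ with $k\leq d$, and $J=jv$. Condition (b) says $j\leq d-2r$. Condition (a) always holds for $U=0$, and says $2k-j\leq d$ for $U=\W$. Therefore $w^r_d(\Gamma)=d-r$ and $\hw^r_d(\Gamma)=d-2r$. Any metric graph of genus $g$ converges to $\Gamma$ under rescaling, so Theorem \ref{main} contains the tropical Martens inequality of Jensen and Len \cite[Appendix]{LenHyp}.
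\end{example}

\section{Linear equivalence in families}\label{families}

Fix a combinatorial type $(G,w)$ with at least one edge, and orient each edge $e$ from $e^-$ to $e^+$. Let $\sigma$ be the cone of vectors $s=(s_e)$ of non-negative edge lengths. Gluing the intervals $[0,s_e]$ gives a metric graph $\Gamma^0_s$, whose points we write as $(e,t)$. Each vertex $v$ of $\Gamma_s^0$ is the image of a connected subgraph $H_v$ of $G$, formed by edges of length zero. Giving $v$ the weight $b_1(H_v)+\sum_{u\in H_v}w(u)$ defines a tropical curve $\Gamma_s$. We put
\[
U_s=\sum_v b_1(H_v)\,v.
\]
The space $\Mg$ is a topological quotient of a finite disjoint union of such cones \cite{BMV}. A function on it is therefore upper semicontinuous when its pullback to each cone is.

We need the familiar fact that linear equivalence is governed by linear equations in the edge lengths; see \cite{GK,DSW,UZ} for arguments of this kind. We give a proof that includes the boundary of $\sigma$.

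\begin{lemma}\label{linear}
Fix edges $e_1,\dots,e_{2d}$. For $s\in\sigma$ and $0\leq t_k\leq s_{e_k}$, put $A=\sum_{k\leq d}(e_k,t_k)$ and $A'=\sum_{k>d}(e_k,t_k)$. There is a finite union $\mathcal L$ of closed rational polyhedral cones such that $(s,t)\in\mathcal L$ implies $A\sim A'$ on $\Gamma^0_s$, and such that the converse holds for $s$ in the interior of $\sigma$.
\end{lemma}

\begin{proof}
Let $\epsilon_k=-1$ for $k\leq d$ and $\epsilon_k=1$ for $k>d$. Consider the finitely many integer vectors $(\mu_e)$ with $|\mu_e|\leq2d$ and
\begin{equation}\label{balance}
\sum_e\Big(\mu_e\,e^--\big(\mu_e+\sum_{e_k=e}\epsilon_k\big)e^+\Big)=0
\end{equation}
as a formal sum of vertices of $G$. Let $\mathcal L$ consist of the $(s,t)$ for which, for one of these vectors, there are real numbers $y_v$ with
\[
y_{e^+}-y_{e^-}=\mu_es_e+\sum_{e_k=e}\epsilon_k(s_e-t_k)\quad\text{for all }e.
\]
Projections of closed rational polyhedral cones are again such cones, so $\mathcal L$ has the required form. For $(s,t)\in\mathcal L$, the formula
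\begin{equation}\label{function}
f(e,x)=y_{e^-}+\mu_ex+\sum_{e_k=e}\epsilon_k(x-t_k)^+
\end{equation}
defines a rational function on $\Gamma^0_s$. The contribution of $e$ to $\dv f$ is $\sum_{e_k=e}\epsilon_k(e,t_k)$ plus the term of \eqref{balance} indexed by $e$. This remains true when $s_e=0$, as the expression then vanishes. Hence $\dv f=A'-A$.

Conversely, suppose that all $s_e$ are positive and $A'-A=\dv f$. Comparing bends shows that $f$ has the form \eqref{function}, with $y_v=f(v)$ and $\mu_e\in\Z$. Lemma \ref{slopes} gives $|\mu_e|\leq2d$, and the same computation of $\dv f$ gives \eqref{balance}.
\end{proof}

\begin{corollary}\label{limit}
Let interior points $s_i$ of $\sigma$ converge to $s$, and let $\pi_i:\Gamma^0_{s_i}\to\Gamma^0_s$ be linear on each edge. Suppose that $A_i\sim A_i'$ are effective of degree $d$, and that $\pi_{i*}A_i\to A$ and $\pi_{i*}A_i'\to A'$ in the $d$-th symmetric power of $\Gamma^0_s$. Then $A\sim A'$.
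\end{corollary}

\begin{proof}
On a subsequence, the points of $A_i$ and $A'_i$ lie on fixed edges and their coordinates converge. The limit coordinates describe $A$ and $A'$, and $\mathcal L$ is closed.
\end{proof}

\begin{corollary}\label{polyhedral}
In the interior of $\sigma$, the sets $\{w^r_d(\Gamma_s)\geq\rho\}$ and $\{\hw^r_d(\Gamma_s)\geq\rho\}$ are finite Boolean combinations of rational linear half-spaces.
\end{corollary}

\begin{proof}
We may assume $0\leq\rho\leq d-r$. Give the extra loops of $G^w$ the length $\sum s_e$. Both conditions say that for all $E$ there is $R$ such that for all $F$ there is $A$ with $E+R\sim F+A$ on $\hG_s$. Here $E,R,F,A$ are effective of degrees $r+\rho$, $d-r-\rho$, $r$, $d-r$, and in the first condition $E$ and $R$ lie on edges of $G$. Each quantifier ranges over finitely many choices of edges and finitely many real coordinates. The claim follows from Lemma \ref{linear}, since Boolean combinations of rational half-spaces are preserved by projection (Fourier-Motzkin elimination).
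\end{proof}

\section{Divisors on collapsing subcurves}\label{collapse}

In this section we construct the divisor $J$ required by Proposition \ref{criterion}. Let $\Gamma$ be a tropical curve with weight divisor $\W$. Let $Y$ be a metric graph, or the set of closed points of a smooth projective curve over an algebraically closed field, and let $\pi:Y\to\Gamma^0$ be a map. A \emph{lift} of an effective divisor $F$ on $\Gamma^0$ is an effective divisor $\widetilde F$ with $\pi_*\widetilde F=F$.

\begin{definition}
A \emph{gauge} for $\pi$ assigns to each divisor $Z$ on $Y$ a divisor $0\leq\delta(Z)\leq\W$, depending only on the class of $Z$, so that:
\begin{enumerate}
\item[(G1)] $\delta(-Z)=\delta(Z)$ and $\delta(Z+Z')\leq\delta(Z)+\delta(Z')$;
\item[(G2)] $\delta(Z)\leq\pi_*Z$ if $Z$ is effective;
\item[(G3)] for every $Z$, every effective $F$ on $\Gamma^0$ has a lift $\widetilde F$ with
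\[
\delta(Z-\widetilde F)\geq(F+\delta(Z))\wedge\W.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{transfer}
Let $\delta$ be a gauge. Suppose that $\widetilde D\geq\widetilde E\geq0$ and that $\widetilde D$ has rank at least $r$ on $Y$. Put $J=\delta(\widetilde D)$. Then
\[
\pi_*\widetilde D\geq\pi_*\widetilde E+(\delta(\widetilde E)-J)^+,
\]
and for each effective $F$ of degree $r$ on $\Gamma^0$ there is an effective $\widetilde D_F\sim\widetilde D$ with
\[
\pi_*\widetilde D_F\geq F+\big((F+J)\wedge\W\big).
\]
\end{lemma}

\begin{proof}
By (G2) and (G1), $\pi_*(\widetilde D-\widetilde E)\geq\delta(\widetilde D-\widetilde E)\geq(\delta(\widetilde E)-J)^+$. For the second claim, take $\widetilde F$ as in (G3) with $Z=\widetilde D$. There is an effective $A\sim\widetilde D-\widetilde F$, and $\pi_*A\geq\delta(A)\geq(F+J)\wedge\W$. Take $\widetilde D_F=\widetilde F+A$.
\end{proof}

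\begin{proposition}\label{tropgauge}
Let $s,s'\in\sigma$ with $s'$ in the interior. Put $\Gamma=\Gamma_s$ and $Y=\hG_{s'}$, and let $\pi:Y\to\Gamma^0$ contract the extra loops and be linear on the edges of $G$. Then $\pi$ has a gauge $\delta$. Moreover, every effective $E$ on $\Gamma^0$ has a lift $\widetilde E$ supported on $\Gamma^0_{s'}$ with $\delta(\widetilde E)\geq E\wedge U_s$.
\end{proposition}

\begin{proof}
Let $V$ be the quotient of $\R$ by the $\Q$-span of the lengths $\ell_e$ of the edges of $Y$. It is a $\Q$-vector space of infinite dimension. For a divisor $Z$ on $Y$, define a linear map
\[
\phi_Z:H_1(Y,\Q)\to V,\qquad \sum_e c_e\,e\longmapsto\sum_e c_e\sum_{0<t<\ell_e}Z(e,t)\,t .
\]
It is additive in $Z$. If $Z=\dv f$, summation by parts shows that the inner sum is $f(e^-)-f(e^+)$ plus an integer multiple of $\ell_e$. Summing over a cycle gives $\phi_Z=0$.

For a vertex $v$ of $\Gamma$, the subgraph $\pi^{-1}(v)$ has first Betti number $\W(v)$. Let $\delta(Z)(v)$ be the rank of $\phi_Z$ on $H_1(\pi^{-1}(v),\Q)$. This depends only on the class of $Z$ and satisfies (G1). For a point $x$, the map $\phi_x$ has rank at most one, and it vanishes on $H_1(\pi^{-1}(v),\Q)$ unless $\pi(x)=v$. This gives (G2).

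Now let $H$ be a connected subgraph of $Y$, and suppose that $\phi_Z$ has rank $k$ on $H_1(H,\Q)$. We claim that for some $x\in H$ the rank of $\phi_{Z-x}$ on this space is $\min\{k+1,b_1(H)\}$. If $k=b_1(H)$, take a vertex. Otherwise choose a non-zero cycle of $H$ in the kernel of $\phi_Z$, and an edge $e$ that occurs in it. Choose $x=(e,t)$ with the class of $t$ outside the image of $\phi_Z$; this excludes only countably many $t$. Then $\phi_{Z-x}(c)=\phi_Z(c)-c_et$ vanishes exactly when $\phi_Z(c)=0$ and $c_e=0$. The kernel thus loses one dimension, as claimed.

To prove (G3), apply the claim $F(v)$ times with $H=\pi^{-1}(v)$, for each vertex $v$, and lift the other points of $F$ to their preimages. For the last assertion, do the same with $Z=0$, $F=E$ and $H=H_v\subseteq\pi^{-1}(v)$.
\end{proof}

We turn to algebraic curves. Let $K$ be a complete algebraically closed non-Archimedean field with value group $\R$ and uncountable residue field $\kappa$. Let $X$ be a smooth connected projective curve over $K$, with a semistable model whose special fiber has smooth components $C_v$. In the weighted dual graph $\Gamma$, the vertex $v$ has weight $g(C_v)$, and a node with local equation $xy=a$ gives an edge whose length is the valuation of $a$.

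We use the following standard facts; see \cite{BPR} and \cite[Section 4]{AB}. There is a surjective retraction $\tau:X(K)\to\Gamma^0$, and $\tau_*$ preserves linear equivalence. Reduction maps $\tau^{-1}(v)$ onto the set of points of $C_v(\kappa)$ that are not nodes. For a divisor $Z$ on $X$, let $Z_v$ be the reduction of the part of $Z$ in $\tau^{-1}(v)$. If $Z$ is principal, then $Z_v$ is linearly equivalent on $C_v$ to a divisor supported at the nodes.

\begin{proposition}\label{alggauge}
The map $\tau$ has a gauge.
\end{proposition}

\begin{proof}
Choose a countable algebraically closed field $k\subset\kappa$ over which the curves $C_v$ and their nodes are defined, and regard $C_v$ and $\Pic(C_v)$ as $k$-schemes. For a $\kappa$-point $L$ of $\Pic(C_v)$, let $k(L)\subset\kappa$ be its field of definition. Put
\[
\delta(Z)(v)=\operatorname{trdeg}_k k([Z_v])\leq g(C_v).
\]
Divisors supported at the nodes give $k$-points, so $\delta(Z)$ depends only on the class of $Z$. We have $k(-L)=k(L)$ and $k(L+L')\subseteq k(L)k(L')$, and the class of a point has transcendence degree at most one. This gives (G1) and (G2).

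For (G3) it suffices to lift one point $v$ at a time. Let $L=[Z_v]$, and let $S$ be the smallest closed $k$-subvariety containing $L$, so that $\dim S=\delta(Z)(v)$. Since $\kappa$ is uncountable, some $\bar x\in C_v(\kappa)$ is not algebraic over $k(L)$. It is not a node, so it is the reduction of some $x\in\tau^{-1}(v)$. The pair $(L,\bar x)$ is generic in the irreducible variety $S\times C_v$. Hence $\delta(Z-x)(v)=\dim(S-C_v)\geq\dim S$.

If equality holds, then $S-c=S-C_v$ for every $c\in C_v(k)$. In that case $S$ is invariant under all differences of points, which generate the Jacobian, and $\dim S=g(C_v)$. Thus $\delta(Z-x)(v)\geq\min\{\delta(Z)(v)+1,g(C_v)\}$, as required.
\end{proof}

\section{Semicontinuity and specialization}\label{usc}

\begin{theorem}\label{main}
Let interior points $s_i$ of $\sigma$ converge to $s$, and put $\Gamma=\Gamma_s$ and $U=U_s$. Then
\[
\limsup_{i\to\infty}w^r_d(\Gamma_{s_i})\leq w^r_d(\Gamma[U])\leq w^r_d(\Gamma).
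\]
For every $\Gamma$ and every $0\leq U\leq\W$, the first inequality is an equality for some such sequence.
\end{theorem}

\begin{proof}
The second inequality is in Corollary \ref{compare}. For the first, suppose that $w^r_d(\Gamma_{s_i})\geq\rho\geq0$ for infinitely many $i$, and discard the other terms. We verify the criterion of Proposition \ref{criterion}.

Let $Y_i=\hG_{s_i}$, with extra loops of length $1/i$, and let $\delta_i$ be the gauge for $\pi_i:Y_i\to\Gamma^0$ from Proposition \ref{tropgauge}. Given an effective $E$ of degree $r+\rho$ on $\Gamma^0$, choose lifts $E_i$ on $\Gamma^0_{s_i}$ with $\delta_i(E_i)\geq E\wedge U$. By assumption there are divisors $D_i\geq E_i$ of degree $d$ and of rank at least $r$ on $Y_i$. After passing to a subsequence, $\delta_i(D_i)$ is a fixed divisor $J$, and $\pi_{i*}D_i$ converges to an effective divisor $D$.

By Lemma \ref{transfer}, each $\pi_{i*}D_i$ contains the fixed divisor $E+((E\wedge U)-J)^+$. So does $D$, which proves (a). Let $F$ be effective of degree $r$. The same lemma gives effective divisors $D_{i,F}\sim D_i$ whose images contain $F+((F+J)\wedge\W)$. A subsequence of these images converges, and the limit contains the same divisor. By Corollary \ref{limit}, applied to $G^w$, the limit is equivalent to $D$. This proves (b).

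Finally, the curves $\Gamma[U]$ with loops of length $1/i$ converge to $\Gamma$, and their Brill-Noether rank does not depend on $i$. They attain the bound.
\end{proof}

\begin{corollary}\label{smallest}
Both $w^r_d$ and $\hw^r_d$ are upper semicontinuous on every cone $\sigma$, and hence on $\Mg$. Every upper semicontinuous function on $\Mg$ that is at least $w^r_d$ on pure curves is at least $\hw^r_d$ everywhere.
\end{corollary}

\begin{proof}
Let $s_i\to s$. Passing to a subsequence and replacing $(G,w)$ by a contraction, we may assume that the $s_i$ are interior, or that they are all zero, in which case there is nothing to prove. The claim for $w^r_d$ is then Theorem \ref{main}. The pure curves $\hG_{s_i}$, with extra loops of length $1/i$, converge to $\Gamma_s$, and for this sequence $U$ is the whole weight divisor of $\Gamma_s$. The theorem gives $\limsup\hw^r_d(\Gamma_{s_i})\leq\hw^r_d(\Gamma_s)$. The last statement holds because every $\Gamma$ is a limit of pure curves $\hG$ of Brill-Noether rank $\hw^r_d(\Gamma)$.
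\end{proof}

For specialization we use, as in \cite{LPP,Len}, the following fact \cite[Proposition 5.1]{LPP}. If $X$ is a smooth projective curve over an algebraically closed field and $\dim W^r_d(X)=\rho\geq0$, then each effective divisor of degree $r+\rho$ lies in an effective divisor of degree $d$ and rank at least $r$.

\begin{theorem}\label{specialization}
Let $X$ be a smooth geometrically connected projective curve over a non-Archimedean field. Suppose that $X$ has a semistable model whose geometric special fiber has weighted dual graph $\Gamma$. Then $\dim W^r_d(X)\leq\hw^r_d(\Gamma)$.
\end{theorem}

\begin{proof}
Extending the valued field changes neither side, and neither does subdividing the loops of $\Gamma$ by a change of model. We may therefore work in the setting of Proposition \ref{alggauge}. Assume that $\rho=\dim W^r_d(X)\geq0$, and let $E$ be effective of degree $r+\rho$ on $\Gamma^0$. By (G3) with $Z=0$, it has a lift $\widetilde E$ with $\delta(\widetilde E)\geq E\wedge\W$. Choose $\widetilde D\geq\widetilde E$ of degree $d$ and rank at least $r$. Since $\tau_*$ preserves linear equivalence, Lemma \ref{transfer} shows that $D=\tau_*\widetilde D$ and $J=\delta(\widetilde D)$ satisfy Proposition \ref{criterion} with $U=\W$.
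\end{proof}

The gain over $w^r_d$ can be as large as Corollary \ref{compare} allows.

\begin{proposition}\label{gap}
For all $r,h\geq1$ and $d=h+2r$, there is a tropical curve $\Gamma$ with $w^r_d(\Gamma)=h+r$ and $\hw^r_d(\Gamma)=\lfloor h/2\rfloor$.
\end{proposition}

\begin{proof}
Let $\Delta_h$ have vertices $p_0,\dots,p_h$, with consecutive vertices joined by two edges of lengths $1$ and $\sqrt2$. We use a variant of the rank one case of \cite{CDPR}: if $m,m'\geq1$ and $B$ is a divisor on $\Delta_h$, then
\begin{equation}\label{chain}
B\succeq mp_0,\quad B\succeq m'p_h,\quad B\succeq p_i\text{ for all }i\quad\Longrightarrow\quad2\deg B\geq h+m+m'.
\end{equation}
This is clear for $h=0$. For $h>0$, write $B=B_1-Z$, where $Z$ has degree zero on the first circle and $B_1$ lies on the rest of the chain. Compute $n$ on the first circle with base point $p_1$, and put $B'=B_1-n(Z)p_1$. By Lemma \ref{wedge}, on the rest of the chain we have $B'\succeq m'p_h$, $B'\succeq p_i$ for $i\geq1$, and $B'\succeq(n(Z+mp_0)-n(Z))p_1$.

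If $Z\sim0$, then $n(Z)=0$, and $n(Z+mp_0)=m+1$ because $mp_0\not\sim mp_1$. So $\deg B'=\deg B$ and $B'\succeq(m+1)p_1$. Otherwise $\deg B'=\deg B-1$ and $B'\succeq\max\{m-1,1\}p_1$. In both cases \eqref{chain} follows by induction.

Let $\Gamma$ be $\Delta_h$ with weight $d$ at $p_0$ and $p_h$, and weight zero elsewhere. Every divisor of degree $d$ has rank at least $2r$ on $\Delta_h$, so it satisfies condition (b) of Proposition \ref{criterion} with $J=0$. Hence $w^r_d(\Gamma)=d-r=h+r$, and $\rho=\hw^r_d(\Gamma)\geq\lfloor h/2\rfloor$ by Corollary \ref{compare}.

Take $D$ and $J$ as in Proposition \ref{criterion} for $E=(r+\rho)p_0$ and $U=\W$, and let $j=J(p_0)$. Condition (b) with $F=rp_0$ forces $r+j<d$. Put $B=D-(2r-2+j)p_0$, of degree $h+2-j$. Condition (b) with $F=(r-1)p_0+p_i$ gives $B\succeq p_i$ for all $i$, and $B\succeq2p_h$. Condition (a) gives $B\succeq(2\rho+2-2j)p_0$. By \eqref{chain},
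\[
2(h+2-j)\geq h+(2\rho+2-2j)+2,
\]
that is, $2\rho\leq h$.
\end{proof}

\section{A converse to semicontinuity}\label{sec:converse}

Let $P$ be a rational polytope. An \emph{affine family} over $P$ is a combinatorial type together with an affine map $P\to\sigma$ with rational coefficients. We write $\Gamma_x$ for the curve over $x\in P$.

\begin{theorem}\label{converse}
Fix $r\geq1$. For a function $\varphi:P\to\Z_{\geq-1}$, the following are equivalent.
\begin{enumerate}
\item $\varphi$ is bounded and each set $\{\varphi\geq k\}$ is a finite union of rational polytopes.
\item $\varphi(x)=w^r_d(\Gamma_x)$ for some $d$ and some affine family.
\item $\varphi(x)=\hw^r_d(\Gamma_x)$ for some $d$ and some affine family.
\end{enumerate}
The family can be chosen to consist of pure curves with positive edge lengths.
\end{theorem}

We will build the family by gluing pointed graphs. For a pointed metric graph $A$, put $\gamma(A)=\max_{z\in A}n_A(z)$. Then $n_A(F)\leq\gamma(A)\deg F$ for effective $F$. We first make $\gamma$ detect one linear inequality, and then a system of them.

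A \emph{banana} is a metric graph with two vertices $u,q$ and $c$ edges between them. On a banana,
\begin{equation}\label{banana}
(c-1)u\not\succeq y\quad\text{for every point }y\neq u.
\end{equation}
Indeed, suppose that $(c-1)u+\dv f\geq0$ with $f$ non-constant. The set where $f$ is maximal has no boundary point other than $u$. Since the complement of $u$ is connected, this set is $\{u\}$. Then $\dv f$ has coefficient at most $-c$ at $u$, which is impossible. If all edges have length one, then $cu\sim\sum_e(e,t)$ for $0\leq t\leq1$, so the banana based at $u$ has $\gamma=c$.

For $a>0$, let $\Theta(a)$ be the banana with edges of lengths $1$, $1$ and $a+1$. Its base point $p$ is the point of the last edge at distance $a$ from $u$.

\begin{lemma}\label{theta}
Let $m\geq1$ be an integer. Then $n_{\Theta(a)}(mq)\leq m+2$. The inequality is strict if $m\leq a$, and is an equality if $m-1<a<m$.
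\end{lemma}

\begin{proof}
The bound holds because the genus is two. Identify the last edge with $[0,a+1]$, starting from $u$. Two divisors on this interval with the same degree and the same sum of coordinates are equivalent on $\Theta(a)$, by a function that vanishes on the other edges. The divisor $(m+1)p-mq$ has degree one and sum $a-m$. If $m\leq a$, it is equivalent to a point. If $m-1<a<m$, it is equivalent to $2u-y$, where $y$ has coordinate $m-a$. This class is not effective, by \eqref{banana}.
\end{proof}

\begin{lemma}\label{detect}
Let $O=\{x\in P:\lambda_1(x)<0,\dots,\lambda_t(x)<0\}$, where $t\geq0$ and the $\lambda_i$ are rational affine functions. Let $M\geq1$ and $c\geq2(t+M)+3$ be integers. There is an affine family of pointed metric graphs $A_x$ with positive edge lengths such that $\gamma(A_x)=c$ for $x\in O$, and $\gamma(A_x)\leq c-M$ for $x\notin O$.
\end{lemma}

\begin{proof}
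Rescale so that $|\lambda_i|<1$ on $P$. Put $N=t+M$ and $\lambda_i=-1/2$ for $t<i\leq N$. Let
\[
m_i=c-2(N-i),\qquad a_i=m_{i-1}+\lambda_i(x).
\]
Start with a banana $A_0$ with $m_0\geq3$ edges of length one, based at a vertex. Form $A_i$ by gluing the base point of $A_{i-1}$ to the vertex $q$ of $\Theta(a_i)$, and take $p$ as the new base point. Let $A_x=A_N$ and $\gamma_i=\gamma(A_i)$. Since $\gamma_0=m_0\geq3$ and $3p\succeq z$ for all $z\in\Theta(a_i)$, Lemma \ref{wedge} gives inductively
\[
\gamma_i=n_{\Theta(a_i)}(\gamma_{i-1}q)\geq3.
\]
By Lemma \ref{theta}, $\gamma_i\leq m_i$ for all $i$, with equality throughout if $x\in O$.

If $x\notin O$, then $\lambda_j(x)\geq0$ for some $j\leq t$. Thus $\gamma_{j-1}\leq a_j$, and $\gamma_j\leq m_j-1$. For each later $i$ we then have $\gamma_{i-1}\leq m_{i-1}-1<a_i$, so $\gamma_i\leq\gamma_{i-1}+1$. Hence $\gamma_N\leq m_j+(N-j)=c-(N-j)\leq c-M$.
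\end{proof}

These graphs alone would make $w^r_d$ jump in multiples of $r$. To obtain jumps of size one, we add $r-1$ complete graphs.

\begin{lemma}\label{complete}
Let $Q$ be the complete graph on $b+1$ vertices with edges of length one, based at a vertex $o$.
\begin{enumerate}
\item For all points $z,z'$, we have $n_Q(z)\leq b$ and $n_Q(z+z')\leq b+1$.
\item If $B$ is effective, $B\not\succeq o$ and $2\deg B+3\leq b$, then $n_Q(z-B)\geq b$ for some vertex $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every vertex $y$, the divisor $(b+1)y$ is equivalent to the sum of all vertices. So $(b+1)o\succeq z+z'$ whenever $z,z'$ are vertices. By \cite[Theorem 1.6]{Luo}, rank can be tested on divisors supported at the vertices of a loopless model, so this holds for all points. Taking $z'=o$ completes (1).

For (2), move pairs of points on an edge apart until one reaches a vertex. In this way we may assume that $B$ has degree at most one on each open edge. Note that $B(o)=0$. Call a vertex $y\neq o$ \emph{free} if $B$ has no point at $y$ or on an open edge at $y$. There are at least three free vertices. Let $z$ be one of them, and suppose for contradiction that $B+(b-1)o+\dv f\geq z$.

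The function $f$ is convex on each edge at a free vertex $y$. Summing over all vertices $v$, we get
\begin{equation}\label{floor}
\sum_v\lfloor f(v)-f(y)\rfloor\geq(\dv f)(y)\geq0,
\end{equation}
and the last inequality is strict for $y=z$.

Let $S$ be the set of vertices where $f>c$, for a general real number $c$. By Lemma \ref{slopes}, the number $|S|(b+1-|S|)$ of edges leaving $S$ is at most $\deg B+b-1<2(b-1)$. If $o\notin S$, it is at most $\deg B<b$. So if $S$ is non-empty and proper, it contains $o$ and has $1$ or $b$ elements. After adding a constant to $f$, we can therefore number the vertices other than $o$ so that
\[
f(o)\geq0=f(v_1)=\dots=f(v_{b-1})\geq f(v_b).
\]
If $f(v_b)=0$, apply \eqref{floor} at $z$. If $f(v_b)<0$, apply it at a free vertex other than $v_b$. Either way $f(o)\geq1$.

Thus $f$ drops by at least one along every edge from $o$. Suppose that its initial slope on such an edge were non-negative. As $B$ has degree at most one on the open edge, the slope would be at least $-1$ throughout, and the drop would be less than one. So all $b$ initial slopes are negative. Then $(\dv f)(o)\leq-b$, a contradiction.
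\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Apply Corollary \ref{polyhedral} to each face of $\sigma$. It shows that $\{w^r_d\geq k\}$ and $\{\hw^r_d\geq k\}$ are finite unions of relatively open rational polyhedral cones. They are closed by Corollary \ref{smallest}, so they are the unions of the closures of these cones. Both ranks are at most $d$. Hence (2) and (3) each imply (1).

Assume (1), and choose $M\geq1$ with $\varphi\leq M-1$. For $-1\leq k\leq M-1$, the set $\{\varphi\leq k\}$ is the complement in $P$ of a finite union of rational polytopes. It is therefore a finite union of sets $O$ as in Lemma \ref{detect}. Choose $b\geq2rM+3$ so large that the lemma applies to each of these pairs $(k,O)$ with $c=b-1-k$, and call the resulting families $A^{k,O}_x$. Put $d=rb-1$. Let $\Gamma_x$ consist of $d+r$ copies of each $A^{k,O}_x$ and $r-1$ copies of $Q$, with all base points identified to one point $o$. We call these copies the branches. The curve is pure, so it remains to show that $w^r_d(\Gamma_x)=\varphi(x)$.

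Fix $x$, and put
\[
\gamma=b-1-\varphi(x),\qquad T=(r-1)b+\gamma=d-\varphi(x).
\]
Then $b-M\leq\gamma\leq b$. By Lemma \ref{detect}, $\gamma(A^{k,O}_x)\leq\gamma$ for all $(k,O)$, with equality when $k=\varphi(x)$ and $x\in O$. We can thus fix $d+r$ branches $\alpha$, each with a point $z_\alpha$ such that $n_\alpha(z_\alpha)=\gamma$.

We first prove the lower bound. An effective divisor $F$ of degree $i$ on a branch $A^{k,O}_x$ has $n(F)\leq i\gamma$. On a copy of $Q$, group the points of $F$ in pairs. Since $b+1\leq2\gamma$, Lemma \ref{complete}(1) gives $n(F)\leq i\gamma+(b-\gamma)$. As $T=r\gamma+(r-1)(b-\gamma)$, Lemma \ref{wedge} shows that $To$ has rank at least $r$. If $\varphi(x)\geq0$, write any effective divisor of degree $r+\varphi(x)$ as a sum $E_1+E_2$ of effective divisors with $\deg E_1=r$. Then $To+E_2$ has degree $d$ and rank at least $r$, and $To+E_2\succeq E_1+E_2$. Hence $w^r_d(\Gamma_x)\geq\varphi(x)$.

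For the upper bound, let $D$ be any divisor of degree $d$ and rank at least $r$. Let $m\geq0$ be maximal with $D\succeq mo$. Then $D\sim mo+\sum B_\alpha$, where $B_\alpha$ is effective on the branch $\alpha$ and $B_\alpha\not\succeq o$. For effective divisors $F_\alpha$ on the branches, Lemma \ref{wedge} gives
\begin{equation}\label{demand}
D\succeq\sum F_\alpha\iff m\geq\sum n_\alpha(F_\alpha-B_\alpha),
\end{equation}
and every term of the last sum is non-negative.

At least $r$ of the fixed branches have $B_\alpha=0$. Testing \eqref{demand} on their points $z_\alpha$ gives $m\geq r\gamma$, so $\sum\deg B_\alpha=d-m<rM$. Lemma \ref{complete}(2) now applies to each copy of $Q$. Testing on the $r-1$ vertices it provides, together with one $z_\alpha$ for which $B_\alpha=0$, gives $m\geq T$. Therefore
\[
\sum\deg B_\alpha\leq\varphi(x).
\]
If $\varphi(x)=-1$, no such $D$ exists, and we are done. Otherwise let $E$ be the sum of $r+\varphi(x)+1$ of the points $z_\alpha$, chosen independently of $D$. At least $r+1$ of them lie on branches with $B_\alpha=0$. If $D\succeq E$, then \eqref{demand} gives $m\geq(r+1)(b-M)>d$, which is absurd. Hence $w^r_d(\Gamma_x)\leq\varphi(x)$.
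\end{proof}

\end{document}
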